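# Zero-field maximum of the relaxation time and of the remanent memory in systems of classical magnetic nanoparticles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relaxation that seems fastest in zero field has been discussed as a sign of resonant tunneling in magnetic nanoparticles. We point out that the combination of FC and reversed-TRM curves, introduced to remove the anomaly of the ZFC peak, can itself be anomalous in a classical ferritin-like system. We then derive a test that is free of this defect. From Brown's Fokker–Planck equation, with no expansion in field or temperature, we prove that a uniaxial particle with a barrier of at least $6k_BT$ relaxes most slowly in zero field. This holds for all field amplitudes, field directions and damping constants. It follows that the remanence which survives a field pulse cannot exceed its zero-field value, up to a controlled error, whatever the distribution of volumes, moments, anisotropies and easy axes. For axes parallel to the field, the decrease with field is exactly monotonic.

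P.A.C.S. numbers: 75.50.Tt, 75.45.+j, 75.60.Jk

## 1. Introduction

The effect of a field on the dynamics of small magnetic particles is usually followed through a characteristic temperature, most often that of the zero-field cooled (ZFC) peak. In several systems this temperature first rises with the field [1–3]. In ferritin, the rise has been discussed as a possible sign of resonant tunneling, which would speed up the relaxation at zero field [2,3].

Sappey et al. [1] attributed the rise to a broadening of the barrier distribution. They proposed instead to differentiate the sum of the field-cooled (FC) and reversed thermo-remanent (R-TRM) magnetizations, and found that the peak of this derivative decreases with field. Their analysis assumes sharp blocking, a linear response, moments proportional to the volume and an approximate law for the barriers. Later work traced the ZFC anomaly to the non-linearity of the superparamagnetic response [4,5]. Mamiya et al. [6] controlled the initial magnetization so as to compare relaxation curves without assumptions on the distributions. They found that the field accelerates the relaxation of ferritin, a conclusion which has been disputed at lower temperatures [7].

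Any such test presupposes that a field cannot slow down a classical particle. This is not obvious, because the field raises one of the two barriers, and also changes the prefactors in a way which depends on the damping. The rate is known from high-barrier asymptotes and numerical solutions [8–11]. The closest general statement is the positivity of the $H^2$ term in the low-field, high-barrier expansion [11,12]. A broad distribution of particles, however, samples all regimes at once. We know of no earlier inequality which covers all of them.

In the present paper we prove this inequality and turn it into a statement on a measured quantity. Section 2 defines the model and the procedures. Section 3 shows, in the blocking approximation, how the FC+R-TRM analysis can fail. Sections 4 and 5 contain the main results, which are rigorous consequences of Brown's equation. Ferritin is discussed in Section 6.

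## 2. Model and procedures

We consider independent particles with fixed easy axes. Each has its own barrier $KV$, moment $\mu$ and damping constant $\alpha$. The direction $\mathbf m$ of the moment has polar angles $(\theta,\varphi)$ about the easy axis, and $z=\cos\theta$. The Boltzmann distribution is $W_H\propto e^\Phi$, with

$$\Phi=\sigma z^2+az+b\sin\theta\cos\varphi .\tag{1}$$

Here $\sigma=KV/k_BT$, and $a,b\ge0$ are the longitudinal and transverse components of $\xi=\mu H/k_BT$. Time is measured in units of $2\tau_N$, where $\tau_N$ is the free diffusion time, which does not depend on the field. Observables evolve under Brown's operator [8,10]

$$\mathcal L=\Delta+\nabla\Phi\cdot\nabla+\alpha^{-1}(\mathbf m\times\nabla\Phi)\cdot\nabla .\tag{2}$$

The last term describes the precession. It is antisymmetric with respect to the average $\langle\cdot\rangle$ taken with $W_H$. We call $0<\lambda_1\le\lambda_2\le\dots$ the non-zero eigenvalues of the symmetric part of $-\mathcal L$, so that

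$$\lambda_1=\min_u\ \frac{\langle|\nabla u|^2\rangle}{\langle u^2\rangle-\langle u\rangle^2}.\tag{3}$$

Since $d\langle u^2\rangle/dt=-2\langle|\nabla u|^2\rangle$, the norm of any deviation from equilibrium decays at least as $e^{-\lambda_1t}$, for every $\alpha$ (compare [13]). In particular, every non-zero eigenvalue of $-\mathcal L$ has a real part of at least $\lambda_1$.

In zero field, the Néel–Brown rate $\Gamma(\sigma)$ is the lowest non-zero eigenvalue among functions of $z$. It does not depend on $\alpha$. Its eigenfunction $Y$ is odd and increasing, and we set $Y(1)=1$. It satisfies

$$J_0'=-\Gamma e^{\sigma z^2}Y,\qquad J_0=(1-z^2)e^{\sigma z^2}Y' .\tag{4}$$

One has $\Gamma(0)=2$, and $\Gamma\simeq4\pi^{-1/2}\sigma^{3/2}e^{-\sigma}$ for large $\sigma$.

In the FC and R-TRM procedures, the same field both prepares the sample and acts on its relaxation. We separate these two roles, borrowing from [6] the idea of a controlled initial state. The *pulse procedure* has three steps.

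1. The sample is polarized by a fixed field $+H_p$ or $-H_p$, and brought to the temperature $T$ in zero field.
2. After a waiting time $t_w$, the test field $H$ is switched on for a time $t$. It is the same in both runs.
3. After a second wait $t_w$ in zero field, the remanent moment $M_+$ or $M_-$ is read.

We call *memory* the quantity

$$D(T,H)=\tfrac12(M_+-M_-).\tag{5}$$

## 3. FC and R-TRM measurements: a classical anomaly

In this section only, we assume sharp blocking as in [1], with easy axes along the field. We retain the jumps in both directions, and the saturation of the frozen moment. With $h=\mu H/2KV$, the Arrhenius rate is $\tau_0^{-1}e^{-\sigma(1+h^2)}\cosh2\sigma h$.

Let $t_m$ be the measurement time, $L=\ln(t_m/\tau_0)$ and $x=2Lh$. To second order in $x$, blocking occurs at

$$\sigma_b=L(1+kx^2),\qquad k=\frac{2L-1}{4L^2},\tag{6}$$

and the frozen moment is $\mu\tanh2\sigma_bh=\mu x\,[1-(\tfrac13-k)x^2]$. The sum $M_{FC}+M_{R\text{-}TRM}$ is twice the total moment of the blocked particles.

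If $\mu\propto V$, all particles have the same $x$, and the derivative peak simply follows Eq. (6) downwards. For an antiferromagnet with randomly uncompensated spins, one has instead $\mu\propto V^{1/2}$. Let $q=\ln(V/V_0)$ be Gaussian with variance $w^2$. Then $\mu x$ is independent of $q$, while $x^2\propto e^{-q}$.

The blocking temperature is $T_b\propto e^q(1-kx^2)$, so that $dT_b/dq\propto e^q$ to this order. Hence

$$-\frac{\partial(M_{FC}+M_{R\text{-}TRM})}{\partial T}\propto\exp\Big[-q-\frac{q^2}{2w^2}-\big(\tfrac13-k\big)x^2\Big].\tag{7}$$

The maximum lies at $q=-w^2+w^2(\tfrac13-k)x^2$, and its temperature $T_p$ obeys

$$\ln\frac{T_p(H)}{T_p(0)}=\big[w^2(\tfrac13-k)-k\big]x^2+O(H^4),\tag{8}$$

where $x$ is taken at $q=-w^2$.

For $L=28$, the peak *rises* with the field as soon as $w>0.24$, which is a spread of only 8% in diameter. Every particle relaxes faster, but the small ones saturate first and lose weight in the signal. A reliable test therefore needs weights which do not depend on the field, together with a bound on the rate of each particle.

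## 4. Field dependence of the relaxation rate

Let $g(\kappa)=\kappa I_1(\kappa)/I_0(\kappa)$, where $I_0$ and $I_1$ are modified Bessel functions, and let $g_b=g(b)$.

**Result 1.** *For all $\sigma\ge0$ and all fields,*

$$\lambda_1\ge\tfrac12\,\Gamma\big(\max\{\sigma-g_b/2,\,0\}\big),\qquad\lambda_2\ge\tfrac18 .\tag{9}$$

*If $\sigma\ge6$, then for all fields*

$$\lambda_1\ge\Gamma(\sigma).\tag{10}$$

Equation (10) is an equality at $H=0$. The proof first averages over the azimuth, in the spirit of two-scale estimates [14]. It then uses a Riccati inequality, a tool related to the variational formulas of [15]. The essential step is that of Section 4.3, where the longitudinal field is removed with no loss.

### 4.1 The zero-field mode

In this subsection, integrals run over $(0,1)$ unless indicated. Equation (4) gives

$$\frac d{dz}\Big[(1-z^2)e^{\sigma z^2}(Y-zY')\Big]=ze^{\sigma z^2}Y\,\{2\sigma(1-z^2)-2+\Gamma\}.$$

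The square bracket vanishes at $z=0$ and $z=1$, and the factor in braces is non-increasing. The square bracket is therefore non-negative:

$$Y\ge zY'\qquad(0\le z\le1).\tag{11}$$

Thus $Y/z$ is non-increasing, and $Y\ge z$.

We next differentiate the Rayleigh quotient with respect to $\sigma$, integrate by parts, and use $J_0(z)=\Gamma\int_z^1Ye^{\sigma y^2}dy$:

$$\begin{aligned}-\frac{d\Gamma}{d\sigma}\int Y^2e^{\sigma z^2}&=\Gamma\int z^2Y^2e^{\sigma z^2}-\int z^2Y'J_0=\int2zYJ_0\\&=\Gamma\int Y(z)e^{\sigma z^2}\Big[\int_0^z2yY(y)\,dy\Big]dz\ \ge\ \tfrac23\Gamma\int z^2Y^2e^{\sigma z^2}.\end{aligned}\tag{12}$$

The last step uses $Y(y)\ge yY(z)/z$ for $y\le z$. Hence $\Gamma$ decreases with $\sigma$. The first equality also gives $-d\ln\Gamma/d\sigma\le1$, so that $\Gamma\ge2e^{-\sigma}$.

Since $Y^2$ is increasing, Eq. (12) implies $-d\ln\Gamma/d\sigma\ge\frac23\langle z^2\rangle_0$, where the subscript denotes the zero-field average. This average increases with $\sigma$. At $\sigma=2$ it equals $e^2/(4\int e^{2z^2})-\frac14>\frac12$, because $\int e^{2z^2}<2.37$. Therefore

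$$\Gamma(\sigma-\delta)\ge e^{\delta/3}\,\Gamma(\sigma)\qquad(\delta\ge0,\ \sigma-\delta\ge2).\tag{13}$$

Finally, we take the odd trial function equal to $\min(z\sqrt\sigma,1)$ for $z>0$. The numerator of the Rayleigh quotient is at most $\sqrt\sigma\int e^{y^2}dy<1.463\sqrt\sigma$. The denominator is at least $(e^\sigma-e)/2\sigma$. At $\sigma=6$ the ratio is below $0.108$, so that

$$\Gamma(\sigma)<\tfrac19\qquad(\sigma\ge6).\tag{14}$$

### 4.2 Averaging over the azimuth

At fixed $\theta$, the weight of $\varphi$ is proportional to $e^{\kappa\cos\varphi}$, with $\kappa=b\sin\theta$. We write $E$ for the corresponding average. Then $g(\kappa)=\kappa E\cos\varphi$, and we define $v(\kappa)=\kappa^2\,\mathrm{Var}(\cos\varphi)$. Differentiation and Bessel's equation give

$$\kappa g'=g+v,\qquad g^2+g+v=\kappa^2,\qquad\kappa v'=g+v-2gv .\tag{15}$$

It follows that $\kappa(g-v)'=2gv$, so that $v<g$ for $\kappa>0$. Moreover $v<1$, since at a first point where $v=1$ one would have $\kappa v'=1-g<0$.

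The distribution of $z$ is $\nu(z)\propto e^{\sigma z^2+az}I_0(\kappa)$. Its logarithmic derivative is $U+a$, where

$$U=z(2\sigma-B),\qquad B=\frac{g(\kappa)}{1-z^2}=\sum_n\frac{2b^2}{j_n^2+b^2(1-z^2)}.\tag{16}$$

The $j_n$ are the positive zeros of the ordinary Bessel function of order zero, and the series comes from the product formula for $I_0$. It shows that $B$ is a power series in $z^2$ with non-negative coefficients, and that $g_b\le B\le b^2/2$. Since $g$ increases, we also have $B\le g_b/(1-z^2)$.

We need the fact that the azimuthal operator $\mathcal A_\kappa=-\partial_\varphi^2+\kappa\sin\varphi\,\partial_\varphi$ has a gap of at least 1. The function $y=\sin\varphi\,e^{-\kappa\cos\varphi/3}$ is positive on $(0,\pi)$ and satisfies

$$\mathcal A_\kappa y=\big(1+\tfrac29\kappa^2\sin^2\varphi\big)y.$$

Hence all eigenvalues with odd eigenfunctions are at least 1, for either sign of $\kappa$. If $y$ is an even non-constant eigenfunction of $\mathcal A_\kappa$, then $e^{\kappa\cos\varphi}y'$ is an odd eigenfunction of $\mathcal A_{-\kappa}$ with the same eigenvalue. This proves the bound.

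Now let $u$ be a smooth function on the sphere, with mean $F=Eu$ and variance $S$ at fixed $\theta$. For $0\le\lambda\le1$, the gap bound gives

$$E|\nabla u|^2-\lambda S\ \ge\ (E\,\partial_\theta u)^2+(\sin^{-2}\theta-\lambda)S .$$

On the other hand, $dF/d\theta=E\,\partial_\theta u+bz\,\mathrm{Cov}(u,\cos\varphi)$. The square of the covariance is at most $Sv/\kappa^2$. The Cauchy–Schwarz inequality then yields

$$E|\nabla u|^2-\lambda S\ \ge\ \frac{F'(z)^2}{\rho},\qquad\rho=\frac{1+\varepsilon}{1-z^2},\qquad\varepsilon=\frac{z^2v(\kappa)}{1-\lambda(1-z^2)}\le1 .\tag{17}$$

The total variance of $u$ is $\int S\nu\,dz+\mathrm{Var}_\nu F$. To prove $\lambda_1\ge\lambda$, it is therefore enough to show that

$$\int_{-1}^1\frac{F'^2}{\rho}\,\nu\,dz\ \ge\ \lambda\,\mathrm{Var}_\nu F .\tag{18}$$

### 4.3 Elimination of the longitudinal field

Suppose that $Q$ is locally Lipschitz on $[0,1)$, with $Q(0)=0$ and $(1-z)Q$ bounded, and that almost everywhere

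$$Q\ge0,\qquad Q+U\ge0,\qquad Q'-Q(Q+U)\ge\lambda\rho .\tag{19}$$

These conditions do not involve $a$. We show that they imply Eq. (18) *for every* $a$. Define

$$r(z)=\int_z^1Q(y)\exp\Big[-\int_z^y(2Q+U)\Big]dy .$$

Since $0\le Q\le2Q+U$, we have $0\le r\le1$. Also $r'=(2Q+U)r-Q$.

On $(-1,1)$ we set $p(z)=\mathrm{sgn}(z)\,Q(|z|)-a\,r(|z|)$, which is continuous. The equation for $r$ cancels the terms linear in $a$. As $U$ is odd and $\rho$ is even, we obtain on both sides of the origin

$$p'-p(p+U+a)=\big[Q'-Q(Q+U)+a^2r(1-r)\big]_{|z|}\ \ge\ \lambda\rho .\tag{20}$$

Take $F$ with zero mean, and let $J(z)=\int_{-1}^zF\nu$. This function is $O(1-|z|)$ at both ends, so that no boundary term arises in

$$0\le\int\frac{(J'+pJ)^2}{\nu}=\mathrm{Var}_\nu F-\int\big[p'-p(p+U+a)\big]\frac{J^2}\nu .$$

Thus $\lambda\int\rho J^2/\nu\le\mathrm{Var}_\nu F$. Finally,

$$(\mathrm{Var}_\nu F)^2=\Big(\int F'J\Big)^2\le\int\frac{F'^2\nu}\rho\ \int\frac{\rho J^2}\nu ,$$

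and Eq. (18) follows.

### 4.4 The transverse field

Choose $0\le\delta\le\min(\sigma,g_b/2)$. Let $\tilde\Gamma$ and $\tilde Y$ be the zero-field rate and mode for the reduced barrier $\sigma-\delta$, and set $P=\tilde\Gamma\tilde Y/[(1-z^2)\tilde Y']$. Equations (4) and (11) give

$$P'=\frac{\tilde\Gamma}{1-z^2}+P^2+2(\sigma-\delta)zP,\qquad P\ge\frac{\tilde\Gamma z}{1-z^2}.$$

The product $(1-z)P$ is bounded, since $\tilde Y'(1)=\tilde\Gamma/2$. We take $Q=\max(P,-U)$, which satisfies the first two conditions in Eq. (19).

Where $Q=P$, using $B\ge g_b\ge2\delta$,

$$Q'-Q(Q+U)=\frac{\tilde\Gamma}{1-z^2}+zP(B-2\delta)\ \ge\ \tilde\Gamma\,\frac{1+z^2(B-2\delta)}{1-z^2}.\tag{21}$$

Where $Q=-U$, using $B'\ge0$,

$$Q'-Q(Q+U)=-U'\ \ge\ -\frac Uz\ \ge\ \frac Pz\ \ge\ \frac{\tilde\Gamma}{1-z^2}.\tag{22}$$

Since $\varepsilon\le1$, Eq. (19) holds with $\lambda=\tilde\Gamma/2\le1$. Taking the largest allowed $\delta$ proves the first bound in Eq. (9).

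We now assume $\sigma\ge6$ and prove Eq. (10). If $g_b\ge4.2$, Eqs. (9) and (13) give $\lambda_1\ge\frac12e^{0.7}\Gamma(\sigma)>\Gamma(\sigma)$.

If $g_b<4.2$, Eq. (15) gives $b^2<23$. Then $B<2\sigma$, so that $U\ge0$ and $Q=P$ everywhere. We take $\lambda=\Gamma(\sigma)<1/9$ and $\delta=g_b/18$, and write $\zeta=z^2$. By Eq. (13), $\tilde\Gamma\ge(1+\delta/3)\lambda$. According to Eq. (21), it remains to check that

$$\varepsilon-\zeta(B-2\delta)\le\delta/3=g_b/54 .$$

From $v\le g=(1-\zeta)B$ we get $\varepsilon\le9\zeta(1-\zeta)B/(8+\zeta)$. The left-hand side is therefore at most

$$\zeta\Big[\frac{g_b}9+B\,\frac{1-10\zeta}{8+\zeta}\Big].$$

- For $\zeta\le\frac1{10}$, we use $B\le\frac{10}9g_b$ and $\zeta(1-10\zeta)\le\frac1{40}$. The expression is at most $g_b(\frac1{90}+\frac1{288})$.
- For $\zeta\ge\frac1{10}$, we use $B\ge g_b$ and $8+\zeta\le9$. The expression is at most $g_b\,\zeta(2-10\zeta)/9\le g_b/90$.

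Both bounds are at most $g_b/54$, which proves Eq. (10).

### 4.5 There is at most one slow mode

The density of $\theta$ is $\nu\sin\theta$. Its logarithmic derivative with respect to $z$ is

$$a+z\big[2\sigma-B-(1-z^2)^{-1}\big].$$

By Eq. (16), the second term is odd and strictly concave on $(0,1)$. The sum thus has at most three zeros, and the density has at most two maxima.

Let us require $F$ to vanish at these maxima, which imposes at most two linear conditions on $u$. On each interval of monotonicity, the density is a positive superposition of uniform densities on segments. These segments start at a maximum and have length at most $\pi$. On each of them, Wirtinger's inequality gives $\int(dF/d\theta)^2\ge\frac14\int F^2$.

Equation (17) with $\lambda=1$ then gives

$$\langle|\nabla u|^2\rangle\ge\int\big(S+\tfrac18F^2\big)\nu\,dz\ge\tfrac18\langle u^2\rangle.$$

The min–max principle yields $\lambda_2\ge1/8$, and Result 1 is proved.

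## 5. A procedure for probing the rate in a distributed sample

### 5.1 Arbitrary easy axes

Let $W_\pm$ be the distributions of a given particle at the end of step 1. We set $G=(W_+-W_-)/2W_0$ and $C=\langle G^2\rangle_0^{1/2}$. Let $\psi$ be the angle between the easy axis and the measuring axis. We assume that $\cos\psi\,\langle GY\rangle_0\ge0$, which says that the preparation does not polarize a particle against the preparing field.

**Result 2.** *For any assembly of such particles, any test field and any integer $n\ge1$,*

$$|D(T,H)|\le D(T,0)+\sum_{\rm particles}\mu\Big(\frac2n+\frac\sigma{t_w}+\eta\Big).\tag{23}$$

*Times are expressed in the units of each particle, and $\eta$ is at most a numerical constant times $(1+C)\,n\,e^{2\xi}\,(e^{-t/16n}+e^{-t_w/404})$.*

The error is negligible in a magnetometer. Take $2\tau_N\le10^{-8}$ s, pulses and waits of 100 s, and $n=10^6$. For $\sigma\le10^4$ and $\xi,\ln C\le100$, it amounts to a few millionths of the saturated moment.

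In a two-state picture, Eq. (23) would follow at once from Eq. (10). We derive it without that approximation.

**Decay during the pulse.** Write a difference of distributions as $uW_H$, with $\langle u\rangle=0$. Let $\|u\|_1=\langle|u|\rangle$ and $\|u\|_2=\langle u^2\rangle^{1/2}$. Neither norm can increase with time. Let $\mathcal T$ be the evolution operator of $u$ over the time $t/n$. Its quadratic norm is at most $\gamma=e^{-\lambda_1t/n}$.

Consider the area of the parallelogram spanned by two solutions. Its logarithmic derivative is the trace of the generator on their plane, which is at most $-(\lambda_1+\lambda_2)\le-\frac18$. The product of the two largest singular values of $\mathcal T$ is therefore at most $e^{-t/8n}$, and the second one is at most $\beta=e^{-t/16n}$.

Consequently there is a unit vector $\mathbf e$ such that $\mathcal Tu$ lies within $\beta\|u\|_2$ of its projection $c\,\mathbf e$. Likewise, $\mathcal T\mathbf e$ lies within $\beta$ of $\gamma'\mathbf e$, with $|\gamma'|\le\gamma$. By iteration,

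$$\|\mathcal T^nu-c\,\gamma'^{\,n-1}\mathbf e\|_2\le n\beta\|u\|_2,\qquad\|c\,\mathbf e\|_1\le\|u\|_1+\beta\|u\|_2 .$$

For $\sigma\ge6$, Eq. (10) gives $\gamma^{n-1}\le(e^{-\Gamma t})^{1-1/n}\le e^{-\Gamma t}+1/n$. Hence

$$\|\mathcal T^nu\|_1\le\big(e^{-\Gamma t}+1/n\big)\|u\|_1+(n+1)\beta\|u\|_2 .\tag{24}$$

**The waiting periods.** For $\sigma<6$, Eq. (9) gives a zero-field gap of at least $e^{-6}>1/404$. Such a particle forgets its preparation during the first wait, and contributes only to $\eta$.

For $\sigma\ge6$, Eqs. (9) and (14) show that $Y$ is the only slow mode in zero field. It is an eigenfunction of both $\mathcal L$ and its adjoint. All components orthogonal to $Y$ and to the constants decay at least as $e^{-t_w/8}$.

We project both $G$ and the measured component of $\mathbf m$ on $Y$. Switching the field changes quadratic norms by at most $e^\xi$, since $W_0/W_H$ lies between $e^{-2\xi}$ and $e^{2\xi}$. The discarded terms are thus of order $\mu\eta$. What remains of the particle's contribution to $D$ is $AR$, with

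$$A=\mu\,e^{-2\Gamma t_w}\cos\psi\,\langle GY\rangle_0\frac{\langle zY\rangle_0}{\langle Y^2\rangle_0},\qquad R=\frac{\langle Y\,e^{t\mathcal L}Y\rangle_0}{\langle Y^2\rangle_0}.\tag{25}$$

The weight $A$ is *independent of the test field*. Since $|z|\le|Y|\le1$, it satisfies $0\le A\le\mu e^{-2\Gamma t_w}$.

At $H=0$ we have $R=e^{-\Gamma t}$. In a field, we apply Eq. (24) to $u=YW_0/W_H$ and use $\langle Y^2\rangle_0\ge\frac13$:

$$|R|\le N\big(e^{-\Gamma t}+1/n\big)+3(n+1)\beta e^\xi,\qquad N=\frac{\langle|Y|\rangle_0}{\langle Y^2\rangle_0}\le\frac1{\langle|z|\rangle_0}\le2 .$$

**The factor $N$.** It remains to show that $N$ is close to 1. Since $J_0(z)\le\Gamma(1-z)e^\sigma$,

$$\int_0^1Y(1-Y)e^{\sigma z^2}dz=\int_0^1Y'(z)\int_0^zYe^{\sigma y^2}dy\,dz\le\Gamma e^\sigma\int_0^1\frac{z\,dz}{1+z}<0.31\,\Gamma e^\sigma .$$

Dividing by $\int_0^1Ye^{\sigma z^2}dz\ge(e^\sigma-1)/2\sigma$ gives $1-1/N\le\sigma\Gamma$. Therefore

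$$A(N-1)\le2\mu\sigma\Gamma e^{-2\Gamma t_w}\le\mu\sigma/t_w.$$

Summing over the particles proves Eq. (23).

The whole curve $D(T,H)$ thus lies below $D(T,0)$, within the stated error. The temperature at which the memory first falls to a given level cannot be raised by the field.

### 5.2 Easy axes along the field

In this geometry a stronger statement holds, with no error term. We assume that the two preparations give mirror distributions of $z$, that is $W_-(z)=W_+(-z)$, and that $W_+(z)\ge W_+(-z)$ for $z>0$.

**Result 3.** *For any temperature history, and any two field histories with $0\le H(t)\le\hat H(t)$, the memory under $\hat H$ is at all times at most the memory under $H$.*

The difference $W_+-W_-$ is a positive superposition of differences between mirror points, so that we need only consider one such pair. For every $\alpha$, the latitude $\chi=\arcsin z$ obeys

$$d\chi=f(\chi)\,dt+\sqrt2\,d\mathcal W,\qquad f=-\tan\chi+\sigma\sin2\chi+\xi\cos\chi,$$

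where $\mathcal W$ is a Wiener process. It never reaches the poles.

We drive the two runs with opposite noises until they meet, and with the same noise afterwards [16]. Writing $\chi_\pm=c\pm\ell$, we have before the meeting

$$dc=\tfrac12[f(c+\ell)+f(c-\ell)]\,dt,\qquad d\ell=\tfrac12[f(c+\ell)-f(c-\ell)]\,dt+\sqrt2\,d\mathcal W .\tag{26}$$

Initially $c=0$. The drift of $c$ at $c=0$ is $\xi\cos\ell\ge0$, so that $c$ stays non-negative. The pair thus remains in the convex domain $c,\ell\ge0$, $c+\ell<\pi/2$. There, both cross derivatives of the drift equal

$$-\tfrac12\big[\sec^2(c+\ell)-\sec^2(c-\ell)\big]-2\sigma\sin2c\sin2\ell-\xi\cos c\sin\ell\ \le\ 0 .$$

The derivatives of the two drifts with respect to $\xi$ are $\cos c\cos\ell\ge0$ and $-\sin c\sin\ell\le0$.

We now use the same $\mathcal W$ for both field histories. The noise cancels in $\hat c-c$ and $\ell-\hat\ell$. By the mean value theorem, these differences obey a linear system with non-negative off-diagonal coefficients and non-negative sources. They start from zero, and hence stay non-negative until $\hat\ell$ vanishes. From then on, the pair in the larger field contributes nothing.

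Since $(z_+-z_-)/2=\cos c\,\sin\ell$, Result 3 holds for each realization of the noise, and so on average. The concavity of $f$ used here is of the type which underlies the GHS inequality [17]. A static analogue for Ising ferromagnets, in which the influence of the boundary is largest in zero field, is proved in [18].

## 6. Consequences for ferritin

For $\mu\simeq300\,\mu_B$ and $T\simeq10$ K, the parameter $x$ of Section 3 reaches 1 near 500 Oe. This is within the range, below 1000 Oe, where the FC+R-TRM data of [1] left room for an anomaly. Equation (8) shows that more accurate data of the same kind would not be decisive, since classical particles can produce a rising peak.

The pulse procedure has no such ambiguity. Suppose that a resonance enhances the rate at zero field, and that a small field detunes it. The field then protects the remanence, and $D(T,H)>D(T,0)$. By Eq. (23), such an excess cannot be reproduced by any distribution of volumes, moments, anisotropies, axes or damping constants. The comparison needs no normalization between fields, and can be made in the temperature range disputed in [7].

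An excess would exclude the model of Eqs. (1) and (2). To attribute it to tunneling, one would still have to rule out interactions and energy terms absent from Eq. (1), such as the antiferromagnetic susceptibility of the core.

## 7. Conclusions

We have examined which field dependence of the relaxation is compatible with classical dynamics. The FC+R-TRM derivative removes the superparamagnetic signal, but it weights the particles in a field-dependent way. Its peak can therefore rise with the field, like the ZFC peak.

For Brown's equation, we have proved that zero field gives the longest relaxation time, for all field amplitudes, directions and damping constants, as soon as $KV\ge6k_BT$. Until now this was supported by expansions and numerical solutions. The resulting inequality on the memory holds for arbitrary assemblies of independent uniaxial particles, including random easy axes, and requires no blocking approximation.

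Two points are left open. For barriers below $6k_BT$, we have obtained the rate bound only within a factor of 2; such particles do not contribute to the memory. For oblique axes, we have shown that zero field is a global extremum, but we have not proved monotonicity between two non-zero fields.
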